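\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Sp}{\mathsf{S}}
\newcommand{\pl}{\mathrm{pl}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{The growth of chromatic polynomial evaluation spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miyazaki, Pohoata and Zheng proved that, for fixed real $q\neq0,1,2$, the chromatic polynomials of $n$-vertex graphs take exponentially many values at $q$, even if the graphs are required to be planar. They conjectured superexponential growth at $q=-1$.

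We determine the order of the logarithm of the number of values for every complex $q$. If $q$ is algebraic of degree $d$ and is not a nonnegative integer, there are $n^{(d+o(1))n}$ values. This proves the conjecture with the sharp exponent. If $q$ is transcendental, there are $2^{\Theta(n^2)}$ values; equivalently, $n$-vertex graphs have $2^{\Theta(n^2)}$ distinct chromatic polynomials. For planar graphs, we increase the base of the exponential lower bound at every real $q\neq 0,1,2$, and we extend exponential growth to all non-real $q$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite simple graph. By the work of Birkhoff~\cite{Birkhoff} and Whitney~\cite{Whitney}, the number of proper colorings of $G$ with $x$ colors is a polynomial $P_G(x)$ whose coefficients are integers of alternating sign. This \emph{chromatic polynomial} can be evaluated at any complex number, and some of the new values again count something. The best known example is due to Stanley~\cite{Stanley}: $|P_G(-1)|$ is the number of acyclic orientations of $G$.

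\medskip
\noindent\textbf{Chromatic polynomial spectrum.}
Write $\cP_n$ for the set of chromatic polynomials of simple graphs on $n$ vertices. The \emph{evaluation spectrum} at $q\in\C$ is
\[
\Sp_n(q)\coloneqq\{P(q):P\in\cP_n\},
\]
and $\Sp_n^{\pl}(q)$ is the subset of values attained by planar graphs. For $q\in\{0,1,2\}$ these sets have at most $n+1$ elements.

Agol and Krushkal~\cite{AK} showed that planar triangulations have exponentially many chromatic polynomials. Miyazaki, Pohoata and Zheng~\cite{MPZ} then proved that $|\Sp_n^{\pl}(q)|$ is exponential for every real $q\notin\{0,1,2\}$. Their bounds have the form $c^{n-o(n)}$, where
\begin{equation}\label{eq:old}
c=\sqrt2\ \ (q<0),\qquad c=2^{1/8}\ \ (0<q<2),\qquad c=\Bigl(\tfrac{1+\sqrt5}{2}\Bigr)^{1/2}\ \ (q>2).
\end{equation}
Without planarity they obtained $c=\sqrt2$ for all non-integer $q>0$ as well, and they conjectured that $|\Sp_n(-1)|$ is superexponential \cite[Conjecture~6.1]{MPZ}. We know of no earlier superexponential lower bound on any $|\Sp_n(q)|$, or on $|\cP_n|$.

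\medskip
\noindent\textbf{Our results.}
The size of the spectrum turns out to be governed by the arithmetic of $q$.

\begin{theorem}\label{thm:main}
The following estimates hold.
\begin{enumerate}
\item[(i)] If $q\in\C\setminus\Z_{\ge0}$ is algebraic of degree $d$ over $\Q$, then
\[
|\Sp_n(q)|=n^{(d+o(1))n}.
\]
\item[(ii)] If $q$ is transcendental and $n$ is sufficiently large, then
\[
2^{n^2/100}\le|\Sp_n(q)|=|\cP_n|\le2^{\binom n2}.
\]
\item[(iii)] For every $\varepsilon>0$, every integer $q\ge q_0(\varepsilon)$ and every $n\ge n_0(q,\varepsilon)$,
\[
q^{(1-\varepsilon)n}\le|\Sp_n(q)|\le q^n+1.
\]
\end{enumerate}
\end{theorem}

At $q=-1$, part (i) says that the number of acyclic orientations of an $n$-vertex graph takes $(n!)^{1-o(1)}$ different values, out of at most $n!$. This proves the conjecture of \cite{MPZ}.

Our second theorem concerns planar graphs. It improves \eqref{eq:old} at every real $q\notin\{0,1,2\}$ and also covers non-real $q$.

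\begin{theorem}\label{thm:planar}
For every $q\in\C\setminus\{0,1,2\}$ we have $|\Sp_n^{\pl}(q)|\ge2^{\Omega_q(n)}$. If $q$ is moreover real and $n\ge5$, then
\[
|\Sp_n^{\pl}(q)|\;\ge\;
\begin{cases}
3^{(n-4)/2},& q<1,\\[2pt]
2^{(n-5)/2},& 1<q<2,\\[2pt]
2^{(n-4)/2},& q>2.
\end{cases}
\]
\end{theorem}

Altogether, $\log|\Sp_n(q)|$ is $O(\log n)$ for $q\in\{0,1,2\}$, is $\Theta(n)$ for integers $q\ge3$, is $\Theta(n\log n)$ for all other algebraic $q$, and is $\Theta(n^2)$ for transcendental $q$.

\medskip
\noindent\textbf{Related work and proof ideas.}
The analogous question for the number of spanning trees has seen rapid progress. Chan, Kontorovich and Pak~\cite{CKP} obtained exponentially many values from planar graphs, and Alon, Buci\'c and Gishboliner~\cite{ABG} found a shorter proof with a better base. For unrestricted graphs, Jain~\cite{Jain} obtained $n^{(1/4-o(1))n}$ values, against the upper bound $n^{n-2}+1$. See \cite{CHP,NPS} for spectra of independent set and clique counts.

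The closest precedent for our proof of Theorem~\ref{thm:main} is Jain's argument. He gives each vertex linearly many choices by attaching it to a shared set of anchor vertices, and then separates values using multiplicative number theory. Our anchors form a clique, through which we can forbid colors at the other vertices; this is the standard reduction of list coloring to coloring. The main new step is Lemma~\ref{lem:box}, which shows that a star of bounded size attached to the clique already realizes a large box of polynomials. For algebraic $q$, the values of this box contain many multiplicatively independent numbers, and we multiply them by attaching many stars. For transcendental $q$ we use a single large tree, designed so that each of $\Omega(n)$ integer evaluations reveals $\Omega(n)$ new bits.

For Theorem~\ref{thm:planar} we keep the framework of \cite{MPZ}, which combines the ping--pong argument of \cite{AK} with the square-root lemma of \cite{ABG}. The gain comes from marking a path on three vertices instead of an edge. This leaves room for three invertible operations, each of which costs one vertex.

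\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:lists} introduces list polynomials and proves Lemma~\ref{lem:box}. Sections~\ref{sec:algebraic}, \ref{sec:transcendental} and~\ref{sec:integer} prove the three parts of Theorem~\ref{thm:main}. Section~\ref{sec:planar}, which can be read independently, proves Theorem~\ref{thm:planar}. Section~\ref{sec:conclusion} lists what remains open.

\section{List polynomials}\label{sec:lists}

We write $[k]=\{1,\dots,k\}$ and $(x)_k=x(x-1)\cdots(x-k+1)$.

\subsection{Forbidding colors with a clique}

Let $H$ be a graph in which each vertex $v$ has a set $F(v)\subseteq[k]$ of \emph{forbidden colors}. For an integer $x\ge k$, let $T(x)$ count the proper colorings of $H$ with colors from $[x]$ in which no vertex gets a color forbidden to it. Inclusion--exclusion over the monochromatic edges gives
\begin{equation}\label{eq:IE}
T(x)=\sum_{E'\subseteq E(H)}(-1)^{|E'|}\prod_{Q}\Bigl(x-\Bigl|\bigcup_{v\in Q}F(v)\Bigr|\Bigr),
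\end{equation}
where $Q$ runs over the components of $(V(H),E')$. Thus $T$ is a monic integer polynomial of degree $|V(H)|$.

\begin{definition}[List polynomials]
A \emph{$k$-list polynomial} is a polynomial of the form \eqref{eq:IE}.
\end{definition}

\begin{lemma}[Attaching a clique]\label{lem:clique}
A product of $k$-list polynomials is a $k$-list polynomial. If $T$ is a $k$-list polynomial, then $(x)_kT(x)\in\cP_{k+\deg T}$.
\end{lemma}

\begin{proof}
For the first claim take a disjoint union. For the second, add to $H$ a clique on the vertex set $[k]$, and join each $v\in V(H)$ to $F(v)$. For an integer $x\ge k$, the clique has $(x)_k$ colorings. By the symmetry of the colors, each of them has $T(x)$ extensions.
\end{proof}

\subsection{Stars realize a box of polynomials}

\begin{lemma}[Box lemma]\label{lem:box}
Fix integers $t>d\ge1$. There are an integer $\Delta\ge1$ and a constant $c>0$ such that, for every sufficiently large $k$, some $T_*\in\Z[x]$ has the following property. Whenever $R\in\Z[x]$ has degree at most $d$ and all its coefficients have absolute value at most $ck^{t-d}$, the polynomial $T_*+\Delta R$ is a $k$-list polynomial of degree $t+1$.
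\end{lemma}

\begin{proof}
\emph{Step 1: a spanning set.} For $S\subseteq[t]$, define a polynomial in two variables by
\[
V_S(y,h)\coloneqq\prod_{i\in S}(y-ih-1)\prod_{i\in[t]\setminus S}(y-ih).
\]
Since $(y-ih)-(y-ih-1)=1$, every $J\subseteq[t]$ satisfies
\[
\prod_{i\in J}(y-ih)=\sum_{S\subseteq[t]\setminus J}(-1)^{|S|}V_S.
\]
Fix $0\le r\le t-1$, and consider the $r+1$ products on the left with $J\subseteq[r+1]$ and $|J|=r$. Evaluation at the points $(y,h)=(1,1),\dots,(r+1,1)$ shows that they are linearly independent. So they form a basis over $\Q$ of the homogeneous polynomials of degree $r$. After clearing denominators, we get positive integers $\Delta,\Gamma$ and integers $\gamma_{j,l,S}$, all depending only on $t$, such that
\begin{equation}\label{eq:span}
\Delta\,y^jh^l=\sum_{S\subseteq[t]}\gamma_{j,l,S}V_S,\qquad|\gamma_{j,l,S}|\le\Gamma,\qquad\text{whenever }j+l\le t-1.
\end{equation}

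\emph{Step 2: the star.} From now on put
\[
M\coloneqq2^{t+1}t^2\Gamma,\qquad h\coloneqq\lfloor k/(2M+t)\rfloor,\qquad y\coloneqq x-Mh.
\]
We claim that if $m_S$, for $S\subseteq[t]$, are nonnegative integers with sum $m\le Mh$, then
\begin{equation}\label{eq:star}
(x-k)V_{[t]}+\sum_{S\subseteq[t]}m_SV_S
\end{equation}
is a $k$-list polynomial of degree $t+1$.

Assign a set $S_z\subseteq[t]$ to each color $z\in[m]$, using each $S$ exactly $m_S$ times. Let $H$ be a star with center $u$ and leaves $v_1,\dots,v_t$, and let $F(u)=[k]\setminus[m]$. Let $F(v_i)$ consist of the colors $z\in[m]$ with $i\notin S_z$, together with enough colors from $[k]\setminus[m]$ to make $|F(v_i)|=(M+i)h$. This is possible because $m\le(M+i)h\le k-m$.

The leaf $v_i$ has $y-ih$ allowed colors, and it loses one of them exactly when the color of $u$ is not in $F(v_i)$. So the leaves have $V_{S_z}$ colorings when $u$ has color $z\in[m]$, and $V_{[t]}$ colorings when $u$ has one of the $x-k$ colors outside $[k]$. This proves the claim.

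\emph{Step 3: choosing the multiplicities.} Expand $R=\sum_{j=0}^da_jy^j$ with $a_j\in\Z$. Since $Mh\le k$, the binomial theorem gives $|a_j|\le2^{d+1}ck^{t-j}$. This is less than $h^{t-j}$ if $c$ is small enough in terms of $t$ and $k$ is large. Writing $|a_j|$ in base $h$, we obtain
\[
a_j=\sum_{l=0}^{t-1-j}w_{j,l}h^l,\qquad w_{j,l}\in\Z,\quad|w_{j,l}|<h.
\]
Set $m_S\coloneqq t^2\Gamma h+\sum_{j,l}w_{j,l}\gamma_{j,l,S}$. There are at most $t^2$ pairs $(j,l)$, so $0\le m_S\le2t^2\Gamma h$ and $\sum_Sm_S\le Mh$. By \eqref{eq:span}, the polynomial \eqref{eq:star} now equals $T_*+\Delta R$, where
\[
T_*\coloneqq(x-k)V_{[t]}+t^2\Gamma h\sum_SV_S
\]
does not depend on $R$.
\end{proof}

\section{Algebraic evaluations}\label{sec:algebraic}

In this section $q\in\C\setminus\Z_{\ge0}$ is algebraic of degree $d$. Let $\cO$ be the ring of integers of $\Q(q)$, and fix a positive integer $b$ with $bq\in\cO$. For $\beta\in\Q(q)$, put $\|\beta\|\coloneqq\max_\sigma|\sigma(\beta)|$, where $\sigma$ runs over the $d$ embeddings of $\Q(q)$ in $\C$. Implied constants may depend on $q$ and on a fixed integer $t$.

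\subsection{Small representatives of residue classes}

The function $\|\cdot\|$ is submultiplicative, and it is comparable to the largest absolute value of a coordinate in any fixed $\Q$-basis. We use two classical theorems.
\begin{itemize}
\item (Minkowski; see \cite[Chapter I, \S5]{Neukirch}.) Every nonzero ideal $\fa\subseteq\cO$ contains an element $\alpha\ne0$ with $\|\alpha\|=O(\Nm(\fa)^{1/d})$.
\item (Landau~\cite{Landau}.) The number of nonzero prime ideals of $\cO$ of norm at most $X$ is $(1+o(1))X/\log X$.
\end{itemize}

\begin{lemma}\label{lem:small}
Every residue class of $\cO$ modulo a nonzero ideal $\fa$ contains two distinct elements $\beta$ with $\|\beta\|=O(\Nm(\fa)^{1/d})$.
\end{lemma}

\begin{proof}
Let $\beta_0$ lie in the class, and take $\alpha$ from Minkowski's theorem. Rounding the coordinates of $\beta_0/\alpha$ in an integral basis gives $\gamma\in\cO$ with $\|\beta_0/\alpha-\gamma\|=O(1)$. The elements $\beta_0-\alpha\gamma$ and $\beta_0-\alpha\gamma+\alpha$ are as required.
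\end{proof}

\subsection{Multiplicative independence and superexponential growth}

Nonzero numbers $\tau_1,\dots,\tau_r$ are \emph{multiplicatively independent} if $\prod_i\tau_i^{e_i}=1$ with $e_i\in\Z$ forces all the $e_i$ to vanish.

\begin{lemma}[Many independent values]\label{lem:independent}
Fix $t>d$ and let $k$ be large. The set
\[
\mathcal T\coloneqq\{b^{t+1}T(q):T\text{ is a $k$-list polynomial of degree }t+1\}\subseteq\cO
\]
contains $\Omega(k^{d(t-d)}/\log k)$ multiplicatively independent elements.
\end{lemma}

\begin{proof}
Choose a positive integer $e$ with $e\cO\subseteq\Z+\Z q+\dots+\Z q^{d-1}$. For $\beta\in\cO$ we can then write $e\beta=R(q)$, where $R\in\Z[x]$ has degree less than $d$ and coefficients $O(\|\beta\|)$. Put $\tau_*\coloneqq b^{t+1}T_*(q)$ and $E\coloneqq b^{t+1}\Delta e$, with $T_*$ and $\Delta$ from Lemma~\ref{lem:box}. That lemma gives a constant $c_1>0$ such that
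\begin{equation}\label{eq:coset}
\tau_*+E\beta\in\mathcal T\qquad\text{for all }\beta\in\cO\text{ with }\|\beta\|\le c_1k^{t-d}.
\end{equation}

Let $X\coloneqq c_2k^{d(t-d)}$ for a small constant $c_2>0$, and let $\Pi$ be the set of prime ideals with norm in $(X/2,X]$. By Landau's theorem, $|\Pi|=\Omega(X/\log X)$. For large $k$, no $\fp\in\Pi$ contains $E$, so the condition $\tau_*+E\beta\in\fp$ defines a residue class of $\beta$ modulo $\fp$. If $c_2$ is small enough, Lemma~\ref{lem:small} places two elements of this class in the range \eqref{eq:coset}. Hence every $\fp\in\Pi$ contains a nonzero element of $\mathcal T$.

On the other hand, \eqref{eq:IE} shows that each $\tau\in\mathcal T$ has $\|\tau\|=O(k^{t+1})$, and so $|\Nm(\tau)|=O(k^{d(t+1)})$. Every ideal in $\Pi$ has norm $\Omega(k^d)$. For large $k$, a nonzero $\tau\in\mathcal T$ therefore lies in at most $t+1$ of them.

Consider the matrix of valuations $v_\fp(\tau)$, with rows indexed by $\fp\in\Pi$ and columns by $\tau\in\mathcal T\setminus\{0\}$. It has no zero row, and each column has at most $t+1$ nonzero entries. A maximal linearly independent set of columns must have a nonzero entry in every row, so it has at least $|\Pi|/(t+1)$ members. The corresponding elements of $\mathcal T$ are multiplicatively independent.
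\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Fix $t\ge d+2$, and set
\[
N\coloneqq\Bigl\lfloor\frac{(t-1)n}{t(t+1)}\Bigr\rfloor,\qquad k\coloneqq n-(t+1)N=\frac nt+O(1).
\]
By Lemma~\ref{lem:independent}, there are $k$-list polynomials $T_1,\dots,T_r$ of degree $t+1$, with $r\ge n^{d(t-d)-o(1)}$, such that the numbers $b^{t+1}T_i(q)$ are multiplicatively independent. For each $N$-element set $J\subseteq[r]$, Lemma~\ref{lem:clique} gives
\[
(q)_k\prod_{i\in J}T_i(q)\in\Sp_n(q).
\]
Since $q\notin\Z_{\ge0}$, we have $(q)_k\neq0$. Multiplying by $b^{(t+1)N}/(q)_k$ shows that these values are distinct. Thus $|\Sp_n(q)|\ge\binom rN\ge(r/N)^N$, and
\[
\liminf_{n\to\infty}\frac{\log|\Sp_n(q)|}{n\log n}\ge\frac{(t-1)\bigl(d(t-d)-1\bigr)}{t(t+1)}.
\]
The right-hand side tends to $d$ as $t\to\infty$.

For the upper bound, let $G$ have $n$ vertices. The absolute values of the coefficients of $P_G$ sum to $|P_G(-1)|$. This is at most $n!$ by Stanley's theorem, since every acyclic orientation comes from an ordering of the vertices. So $b^nP_G(q)$ is an element of $\cO$ with $\|b^nP_G(q)\|\le e^{O(n)}n!$. The lattice $\cO$ has rank $d$, so it contains at most $e^{O(n)}(n!)^d=n^{(d+o(1))n}$ such elements.
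\end{proof}

\section{Transcendental evaluations and the number of chromatic polynomials}\label{sec:transcendental}

Distinct integer polynomials take distinct values at a transcendental number, so our task here is to bound $|\cP_n|$ from below.

\subsection{Large prime factors of consecutive integers}

The next lemma uses the binomial coefficient argument from Erd\H{o}s's proof of Sylvester's theorem~\cite{Erdos}.

\begin{lemma}\label{lem:sylvester}
Uniformly over integers $Y$ with $m^2\le Y\le6m^2-m$, at least $(1/2-o(1))m$ of the numbers $Y+1,\dots,Y+m$ have a prime factor greater than $4m$.
\end{lemma}

\begin{proof}
We have $\binom{Y+m}m\ge(Y/m)^m\ge m^m$. By Legendre's formula, every prime power dividing this binomial coefficient is at most $Y+m\le6m^2$. So it has at least $m\log m/\log(6m^2)=(1/2-o(1))m$ distinct prime factors, of which only $o(m)$ are at most $4m$. Each of the others divides some $Y+i$ with $i\in[m]$. Finally, each $Y+i$ is less than $(4m)^2$, so it has at most one prime factor greater than $4m$.
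\end{proof}

\subsection{Encoding \texorpdfstring{$m$}{m} sets in one polynomial}

For $j\in[m]$, put
\[
\ell_j\coloneqq3m-j-1,\qquad Y_j\coloneqq\ell_j(2m-j).
\]

\begin{lemma}[Encoding lemma]\label{lem:encode}
For any sets $S_1,\dots,S_m\subseteq[m]$, there is a $4m$-list polynomial $T$ of degree $3m+1$ such that
\begin{equation}\label{eq:encode}
T(j+1)=\Lambda_j\prod_{i\in S_j}\frac{Y_j+\ell_j+i}{Y_j+i}\qquad\text{for all }j\in[m].
\end{equation}
Here $\Lambda_j$ is a nonzero integer that depends only on $j$ and $m$.
\end{lemma}

\begin{proof}
Partition $[4m]$ into $[m]$, a set $D$ of size $2m$, and a set $E$ of size $m$. Let $H$ be the tree with a center $u$, leaves $y_1,\dots,y_m$ adjacent to $u$, and paths $uv_iw_i$ for $i\in[m]$. The forbidden sets are as follows:
\begin{itemize}
\item $F(u)=D\cup E$ and $F(w_i)=[m]\cup D$;
\item $F(y_l)$ consists of the color $l$ and $l-1$ colors from $D$;
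\item $F(v_i)$ consists of the colors $j\in[m]$ with $i\notin S_j$, exactly $i$ colors from $E$, and enough colors from $D$ to make $|F(v_i)|=2m$.
\end{itemize}
Since $|F(v_i)\cup F(w_i)|=3m+i$, the number of colorings of the edge $v_iw_i$ on its own is
\[
Q_i(x)=(x-2m)(x-3m)-(x-3m-i)=(3m-x)(2m+1-x)+i.
\]

Suppose that $u$ has color $j\in[m]$. Then $y_j$ has $x-j$ choices, and each other $y_l$ has $x-l-1$. If $i\notin S_j$, all $Q_i$ colorings of $v_iw_i$ remain available. If $i\in S_j$, we must discard those in which $v_i$ has color $j$. There are $x-3m$ of these, because $j\in F(w_i)$.

If instead $u$ has a color outside $[4m]$, then every $y_l$ has $x-l-1$ choices, and each edge $v_iw_i$ loses $x-3m-1$ colorings. Summing over the color of $u$ gives
\begin{align*}
T(x)={}&(x-4m)\prod_{l\in[m]}(x-l-1)\prod_{i\in[m]}(Q_i+3m+1-x)\\
&+\sum_{j\in[m]}(x-j)\prod_{l\in[m]\setminus\{j\}}(x-l-1)\prod_{i\in S_j}(Q_i+3m-x)\prod_{i\in[m]\setminus S_j}Q_i.
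\end{align*}
This is an identity of polynomials, so we may substitute $x=j+1$. Every term except the $j$-th summand then vanishes. As $Q_i(j+1)=Y_j+i$ and $3m-(j+1)=\ell_j$, we obtain \eqref{eq:encode} with $\Lambda_j=\prod_{l\ne j}(j-l)\prod_i(Y_j+i)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
The upper bound is the number of labeled graphs. For the lower bound, let $m\coloneqq\lfloor(n-1)/7\rfloor$. For each $j\in[m]$ we have
\[
2m-1\le\ell_j\le3m-2,\qquad m^2\le Y_j\le6m^2-m.
\]
Let $I_j$ be the set of $i\in[m]$ for which $Y_j+i$ has a prime factor $p_{ij}>4m$. Lemma~\ref{lem:sylvester} gives $|I_j|\ge(1/2-o(1))m$.

For fixed $j$, the $2m$ integers $Y_j+i$ and $Y_j+\ell_j+i$ with $i\in[m]$ are distinct, and any two differ by less than $4m$. Thus $Y_j+i$ is the only one divisible by $p_{ij}$. It follows that, for $i\in I_j$, the product in \eqref{eq:encode} has negative $p_{ij}$-adic valuation if and only if $i\in S_j$.

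Consequently, different choices of subsets $S_1\subseteq I_1,\dots,S_m\subseteq I_m$ give different polynomials $T$. By Lemma~\ref{lem:clique}, they give different elements $(x)_{4m}T(x)$ of $\cP_{7m+1}$. Adding an isolated vertex multiplies a chromatic polynomial by $x$, so
\[
|\cP_n|\ge|\cP_{7m+1}|\ge2^{(1/2-o(1))m^2}=2^{(1/98-o(1))n^2}.\qedhere
\]
\end{proof}

\section{Large integer evaluations}\label{sec:integer}

When $q$ is a positive integer, a clique with more than $q$ vertices forces the value $0$. We are then left with boundedly many stars of each size, and their products take too few values. We instead link the stars along a path, so that their contributions add like the digits of a number.

\subsection{A family of digits}

\begin{lemma}\label{lem:digits}
Fix $t\ge5$. For every sufficiently large $k$, there are an odd prime $p=\Omega_t(k^{t-4})$, integers $a\ne0$, $b$, $e$, $\Delta$ with $p\mid a$ and $p\nmid b\Delta$, and $k$-list polynomials $T_0,\dots,T_{p-1}$ of degree $t+1$ such that
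\[
T_j(k+2)=a,\qquad T_j(k+1)=e-\Delta j,\qquad T_j(k)=b.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:box} with $d=2$. By Bertrand's postulate, there is a prime $p$ between $ck^{t-4}/20$ and $ck^{t-4}/7$. For large $k$ we have $p>2\Delta$. Choose $j_0\in\{0,1\}$ so that $b\coloneqq T_*(k)+\Delta j_0$ is not divisible by $p$. There are two integers $j_1\in[0,2p)$ for which $a\coloneqq T_*(k+2)+\Delta(j_0+2j_1)$ is divisible by $p$; choose one for which $a\ne0$.

For $0\le j<p$, the coefficients of
\[
R_j(x)\coloneqq j_0+j_1(x-k)+j(x-k)(x-k-2)
\]
are at most $7pk^2\le ck^{t-2}$ in absolute value. The polynomials $T_j\coloneqq T_*+\Delta R_j$ therefore have the required properties, with $e\coloneqq T_*(k+1)+\Delta(j_0+j_1)$.
\end{proof}

\subsection{Adding the digits}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
The upper bound holds because $P_G(q)\in\{0,1,\dots,q^n\}$. For the lower bound, fix $t\ge5$ and apply Lemma~\ref{lem:digits} with $k=q-4$. Name the four colors in $[q]\setminus[k]$ as $\kappa_0,\dots,\kappa_3$, with indices taken modulo $4$.

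Take a path $z_0z_1\cdots z_{2N}$, and allow $z_i$ only the colors $\kappa_i$ (\emph{low}) and $\kappa_{i+1}$ (\emph{high}). A coloring of this path is proper exactly when no high vertex is followed by a low one.

Given $j_1,\dots,j_N\in\{0,\dots,p-1\}$, add disjoint graphs $H_1,\dots,H_N$ whose forbidden sets realize $T_{j_1},\dots,T_{j_N}$. Forbid $\kappa_0$ and $\kappa_2$ on all their vertices as well, and join every vertex of $H_i$ to $z_{2i-2}$ and $z_{2i}$. The low colors of these two path vertices are $\kappa_0$ and $\kappa_2$, in some order, and their high colors are $\kappa_1$ and $\kappa_3$. So if $s$ of the two are high, then $H_i$ has $T_{j_i}(k+2-s)$ colorings.

Now sum over the position of the first high vertex, and attach a clique of size $q$ as in Lemma~\ref{lem:clique}. We obtain a graph $G$ on $q+1+(t+3)N$ vertices with
\[
P_G(q)=q!\Bigl(a^N+b^N+2\sum_{i=1}^Na^{i-1}b^{N-i}(e-\Delta j_i)\Bigr).
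\]
Suppose that two different sequences $(j_i)$ and $(j_i')$ give the same value, and let $i$ be the first index at which they differ. Subtract the two expressions, divide by $2\Delta\,q!\,a^{i-1}$, and reduce modulo $p$. This yields $p\mid b^{N-i}(j_i-j_i')$, a contradiction.

Thus we get $p^N$ distinct values. Padding with isolated vertices gives
\[
\liminf_{n\to\infty}|\Sp_n(q)|^{1/n}\ge p^{1/(t+3)}=\Omega_t\bigl(q^{(t-4)/(t+3)}\bigr).
\]
The right-hand side exceeds $q^{1-\varepsilon}$ once $7/(t+3)<\varepsilon$ and $q$ is large enough.
\end{proof}

\section{The planar evaluation spectrum}\label{sec:planar}

Throughout this section, $q\in\C\setminus\{0,1,2\}$.

\subsection{Marked graphs and three operations}

\begin{definition}[Marked graphs]
A \emph{marked graph} is a simple graph $G$ with a distinguished path $abc$, such that $ac$ is not an edge and $G+ac$ has a plane embedding in which the triangle $abc$ bounds a face.
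\end{definition}

For an integer $x\ge3$, consider the number of ways to extend a given proper $x$-coloring of the path to $G$. Call it $s(x)$ if $a$ and $c$ have the same color, and $t(x)$ otherwise. Then
\begin{equation}\label{eq:st}
P_G(x)=x(x-1)\bigl(s(x)+(x-2)t(x)\bigr),\qquad P_{G+ac}(x)=x(x-1)(x-2)t(x).
\end{equation}
Both $P_{G+ac}$ and $P_G-P_{G+ac}$ vanish at $0$ and $1$, and the former vanishes at $2$. So $s$ and $t$ are polynomials. We call $(s(q),t(q))$ the \emph{vector} of the marked graph.

\begin{definition}[Operations]
Each of the following operations adds one new vertex $w$.
\begin{enumerate}
\item[(A)] Join $w$ to $b$ and $c$, and mark the path $abw$.
\item[(B)] Join $w$ to $a$ and $c$, and keep the path $abc$ marked.
\item[(C)] Join $w$ to $a$ and $c$, and mark the path $baw$.
\end{enumerate}
\end{definition}

Operation $B$ is the counterpart of the operation with the same name in \cite{MPZ}.

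\begin{lemma}[Matrices of the operations]\label{lem:matrices}
The three operations produce marked graphs. They act on the vector, written as a column, by the invertible matrices
\[
A=\begin{pmatrix}0&q-2\\1&q-3\end{pmatrix},\qquad
B=\begin{pmatrix}q-1&0\\0&q-2\end{pmatrix},\qquad
C=\begin{pmatrix}1&q-2\\1&q-3\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
Start from the embedding of $G+ac$. For $A$, place $w$ in the face $abc$, join it to $a,b,c$, and erase $ac$. For $B$ and $C$, subdivide $ac$ by $w$, and draw the diagonal $ac$ or $bw$, respectively, in the face $abcw$. In each case the new triangle bounds a face.

It suffices to check the matrices for integers $q\ge3$. For $B$, the vertex $w$ has $q-1$ choices if $a$ and $c$ have the same color, and $q-2$ otherwise.

For $A$ and $C$, color the new marked path and sum over the color of $c$, which must avoid the colors of $b$ and $w$. If $a,b,w$ have distinct colors, then $c$ takes either the color of $a$ or one of $q-3$ others. This gives $s+(q-3)t$ extensions. In operation $A$, if $w$ has the color of $a$, then there are $(q-2)t$ extensions. In operation $C$, if $w$ has the color of $b$, then there are $s+(q-2)t$.

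The determinants are $2-q$, $(q-1)(q-2)$ and $-1$, all of which are nonzero.
\end{proof}

\subsection{Ping--pong}

The path $abc$ itself has vector $(1,1)$, and we only use marked graphs obtained from it by the three operations. Their vectors are nonzero, so each has a \emph{ratio} $r=s(q)/t(q)\in\C\cup\{\infty\}$. The operations act on ratios by the M\"obius maps
\[
f_A(r)=\frac{q-2}{r+q-3},\qquad f_B(r)=\frac{q-1}{q-2}\,r,\qquad f_C(r)=\frac{r+q-2}{r+q-3}.
\]
In particular, one application of $B$ gives a marked $4$-cycle with ratio $r_0\coloneqq(q-1)/(q-2)$.

The next lemma combines the decoding and square-root steps of \cite{ABG,MPZ}.

\begin{lemma}[Counting lemma]\label{lem:pingpong}
Suppose that $\ell$ words of length $m$ in $A,B,C$ map a set $I\subseteq\C\cup\{\infty\}$ into pairwise disjoint subsets of $I$. If some marked graph on $n_0$ vertices has ratio in $I$, then $|\Sp^{\pl}_{n_0+jm}(q)|\ge\ell^{j/2}$ for all $j\ge0$.
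\end{lemma}

\begin{proof}
Apply a sequence of $j$ of the words. The final ratio determines the last word, by disjointness, and then determines the previous ratio, since M\"obius maps are injective. By induction, the $\ell^j$ sequences give distinct vectors. By \eqref{eq:st}, they give distinct pairs $(P_G(q),P_{G+ac}(q))$. Both entries of each pair lie in $\Sp^{\pl}_{n_0+jm}(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:planar}]
We apply Lemma~\ref{lem:pingpong} in four cases. For real $q<2$, write $\mu\coloneqq2-q>0$, so that
\[
f_A(r)=\frac{\mu}{\mu+1-r},\qquad f_B(r)=\frac{\mu-1}{\mu}\,r,\qquad f_C(r)=\frac{\mu-r}{\mu+1-r}.
\]

\emph{Case 1: $q<1$.} Here $\mu>1$. The interval $I=(0,1)$ contains $r_0=(\mu-1)/\mu$, and
\[
f_B(I)=\Bigl(0,\frac{\mu-1}{\mu}\Bigr),\qquad f_C(I)=\Bigl(\frac{\mu-1}{\mu},\frac{\mu}{\mu+1}\Bigr),\qquad f_A(I)=\Bigl(\frac{\mu}{\mu+1},1\Bigr).
\]
Taking $\ell=3$, $m=1$ and $n_0=4$ gives the bound $3^{(n-4)/2}$.

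\emph{Case 2: $1<q<2$.} For $I=(0,\mu)$ we have
\[
f_C(I)=\Bigl(0,\frac{\mu}{\mu+1}\Bigr),\qquad f_A(I)=\Bigl(\frac{\mu}{\mu+1},\mu\Bigr).
\]
Since $r_0<0$, the ratio $f_A(r_0)$ lies in $I$. Taking $\ell=2$, $m=1$ and $n_0=5$ gives $2^{(n-5)/2}$.

\emph{Case 3: $q>2$.} The interval $I=(1,\infty)$ contains $r_0$, and
\[
f_C(I)=(1,r_0),\qquad f_B(I)=(r_0,\infty).
\]
Taking $\ell=2$, $m=1$ and $n_0=4$ gives $2^{(n-4)/2}$.

\emph{Case 4: arbitrary $q$.} If a matrix has eigenvalues of different absolute values, its M\"obius map has an attracting fixed point $\alpha$ and a repelling fixed point $\omega$. Its iterates converge to $\alpha$ uniformly on compact subsets of the Riemann sphere that avoid $\omega$. We claim that some $g\in\{B,C\}$ is such a matrix, and that some $h\in\{A,C\}$ satisfies $f_h(\alpha)\notin\{\alpha,\omega\}$.

If $\operatorname{Re}q=2$, then $|q-1|>|q-2|$. Take $g=B$ and $h=C$, so that $\alpha=\infty$, $\omega=0$ and $f_C(\alpha)=1$.

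If $\operatorname{Re}q\ne2$, take $g=C$ and $h=A$. The eigenvalues of $C$ are $\theta$ and $-1/\theta$, where $\theta-1/\theta=q-2$. This number is not purely imaginary, so $|\theta|\ne1$. The fixed points of $f_C$ are the roots of
\[
r^2+(q-4)r-(q-2)=0,
\]
so $\alpha\omega=2-q\neq0$. We have $\alpha-f_A(\alpha)=f_C(\alpha)-f_A(\alpha)=\alpha/(\alpha+q-3)\neq0$. If $f_A(\alpha)=\omega=(2-q)/\alpha$, then $\alpha=(3-q)/2$. Substituting this in the quadratic gives $q^2-4q+7=0$, whose roots have real part $2$. This proves the claim.

Choose a closed neighborhood $U$ of $\alpha$ such that $U$ and $V\coloneqq f_h(U)$ are disjoint and avoid $\omega$. For large $m$, both $f_g^{m}$ and $f_g^{m-1}$ map $I\coloneqq U\cup V$ into $U$. So the maps $f_g^m$ and $f_h\circ f_g^{m-1}$, which come from words of length $m$, send $I$ into $U$ and $V$, respectively.

At least one of the ratios $1$ and $r_0$ differs from $\omega$. Applying $g$ repeatedly to the corresponding marked graph gives marked graphs of every sufficiently large order with ratio in $U$. Lemma~\ref{lem:pingpong} now yields $|\Sp_n^{\pl}(q)|\ge2^{n/(2m)-O_q(1)}$.
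\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

\noindent\textbf{Sharper estimates for all graphs.}
Theorem~\ref{thm:main}(i) gives the exact constant in the exponent, but part (ii) does not, and we have not tried to optimize the value $1/100$. Bollob\'as, Pebody and Riordan~\cite{BPR} conjectured that almost every graph is determined by its chromatic polynomial. Their conjecture would imply the following weaker statement, which may be more approachable.

\begin{conjecture}
$|\cP_n|=2^{(1/2-o(1))n^2}$.
\end{conjecture}

For acyclic orientations, it is natural to ask next whether $|\Sp_n(-1)|\ge n!/K^n$ for some constant $K$.

\medskip
\noindent\textbf{The base of the exponential.}
We do not know the exponential growth rate of $|\Sp_n(q)|$ for any fixed integer $q\ge3$, nor that of $|\Sp_n^{\pl}(q)|$ for any $q\notin\{0,1,2\}$. For real $q$, our planar construction produces at least $2^{n-5}$ pairs of values, and Lemma~\ref{lem:pingpong} then loses a square root. Sections~\ref{sec:algebraic} and~\ref{sec:integer} avoid such a loss by using a large clique. It would be interesting to find a planar way of doing so.

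\begin{thebibliography}{99}

\bibitem{AK} I.~Agol and V.~Krushkal, \emph{Structure of the flow and Yamada polynomials of cubic graphs}, in: Breadth in Contemporary Topology, Proc. Sympos. Pure Math. \textbf{102}, Amer. Math. Soc., 2019.

\bibitem{ABG} N.~Alon, M.~Buci\'c and L.~Gishboliner, \emph{The spanning tree spectrum: improved bounds and simple proofs}, preprint, 2025.

\bibitem{Birkhoff} G.~D.~Birkhoff, \emph{A determinant formula for the number of ways of coloring a map}, Ann. of Math. \textbf{14} (1912), 42--46.

\bibitem{BPR} B.~Bollob\'as, L.~Pebody and O.~Riordan, \emph{Contraction--deletion invariants for graphs}, J. Combin. Theory Ser. B \textbf{80} (2000), 320--345.

\bibitem{CHP} S.~H.~Chan, S.~Heilman and G.~Panova, \emph{Independent sets and continued fractions}, arXiv:2604.19094.

\bibitem{CKP} S.~H.~Chan, A.~Kontorovich and I.~Pak, \emph{Spanning trees and continued fractions}, arXiv:2411.18782.

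\bibitem{Erdos} P.~Erd\H{o}s, \emph{A theorem of Sylvester and Schur}, J. London Math. Soc. \textbf{9} (1934), 282--288.

\bibitem{Jain} V.~Jain, \emph{The size of the spanning-tree spectrum of simple graphs}, arXiv:2605.25088.

\bibitem{Landau} E.~Landau, \emph{Neuer Beweis des Primzahlsatzes und Beweis des Primidealsatzes}, Math. Ann. \textbf{56} (1903), 645--670.

\bibitem{MPZ} R.~Miyazaki, C.~Pohoata and M.~Zheng, \emph{Chromatic polynomial evaluation spectra}, arXiv:2512.19600.

\bibitem{Neukirch} J.~Neukirch, \emph{Algebraic Number Theory}, Springer, 1999.

\bibitem{NPS} M.~Neve, A.~Pokrovskiy and A.~Shapiro, \emph{Range of clique counts in graphs}, arXiv:2609.21739.

\bibitem{Stanley} R.~P.~Stanley, \emph{Acyclic orientations of graphs}, Discrete Math. \textbf{5} (1973), 171--178.

\bibitem{Whitney} H.~Whitney, \emph{A logical expansion in mathematics}, Bull. Amer. Math. Soc. \textbf{38} (1932), 572--579.

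\end{thebibliography}

\end{document}
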